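\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb, mathtools, enumitem, stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fb}{\bar{\mathfrak{f}}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pa}{\partial}
\newcommand{\inner}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
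\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Open WDVV equations and convergent Frobenius structures]{Open WDVV equations with unit and convergent Frobenius structures for toric Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a toric Calabi-Yau 3-fold. From the disk potential of an outer Aganagic-Vafa brane with generic framing, Yu and Zong built a semi-simple formal Frobenius manifold depending on a parameter $\epsilon$ with $\epsilon^2=0$. We show that it is the first-order truncation of a convergent semi-simple Frobenius manifold, which exists for every complex $\epsilon$ and for any collection of inner and outer branes on distinct legs. For one brane, inner or outer and with any framing, we show that the disk potential gives a solution of the open WDVV equations of Horev and Solomon, and hence a semi-simple flat $F$-manifold with unit. If $X\neq\bC^3$, these equations determine all disk invariants from the closed invariants and at most two initial values.
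\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{WDVV equations and Frobenius manifolds}
Consider a vector space with linear coordinates $t^1,\dots,t^m$ and a constant nondegenerate symmetric pairing $g$. Write $\pa_i=\pa/\pa t^i$. The \emph{WDVV equation} for a function $F$ is
\begin{equation}\label{eqn:WDVV}
\pa_i\pa_j\pa_\nu F\cdot g^{\nu\mu}\cdot\pa_\mu\pa_k\pa_l F=\pa_j\pa_k\pa_\nu F\cdot g^{\nu\mu}\cdot\pa_\mu\pa_i\pa_l F .
\end{equation}
It says that $A_{ij}^k:=g^{k\nu}\pa_i\pa_j\pa_\nu F$ are the structure constants of an associative product. A solution whose product has a constant unit defines a \emph{Frobenius manifold} \cite{Dub96}. As is usual in equivariant theories, we do not ask for an Euler field. The main example is the genus-zero Gromov-Witten potential $F_0$, for which Kontsevich and Manin \cite{KM94} turned \eqref{eqn:WDVV} into a recursion for curve counts.

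\subsubsection{Open WDVV equations and $F$-manifolds}
Adjoin a variable $t^o$ and a function $F^o(t^1,\dots,t^m,t^o)$. The \emph{open WDVV equations} are
\begin{align}
A_{ij}^\nu\,\pa_\nu\pa_kF^o+\pa_i\pa_jF^o\cdot\pa_o\pa_kF^o&=A_{kj}^\nu\,\pa_\nu\pa_iF^o+\pa_k\pa_jF^o\cdot\pa_o\pa_iF^o,\label{eqn:open1}\\
A_{ij}^\nu\,\pa_\nu\pa_oF^o+\pa_i\pa_jF^o\cdot\pa_o^2F^o&=\pa_o\pa_iF^o\cdot\pa_o\pa_jF^o.\label{eqn:open2}
\end{align}
Horev-Solomon \cite{HS12} and Solomon-Tukachinsky \cite{ST24} proved them for disk counts with boundary point constraints in compact targets. See \cite{HH26} for a recent extension and \cite{BT24} for the resulting recursions. A solution extends the Frobenius manifold to a \emph{flat $F$-manifold} of dimension $m+1$ with vector potential $(g^{1\nu}\pa_\nu F,\dots,g^{m\nu}\pa_\nu F,F^o)$ \cite{Alc17,BB19}.

\subsubsection{The case of toric Calabi-Yau 3-folds}
Let $X$ be a smooth toric Calabi-Yau 3-fold, and let $\su_1,\su_2$ be the equivariant parameters of its Calabi-Yau torus $T'$. An Aganagic-Vafa brane $L\subset X$ is non-compact. Its disk invariants are defined by localization and depend on a framing $f\in\bZ$. Let $F_0$ be the $T'$-equivariant potential of $X$, and let $F_{0,1}^{X,(L,f)}$ be the disk potential, in which $e^{t^o}$ records the winding number. The closest earlier result to ours is due to Yu and Zong.

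\begin{theorem}[{\cite[Theorems 5.5, 5.6]{YZ}}]\label{thm:YZ}
Suppose that $L$ is outer, $f$ is generic, and $\epsilon^2=0$. Then
\begin{equation}\label{eqn:YZ}
-\frac{\su_1}{6}(t^o)^3+F_0\big|_{\su_2=f\su_1}+\epsilon\int F_{0,1}^{X,(L,f)}\,dt^o
\end{equation}
is the potential of a semi-simple formal Frobenius manifold.
\end{theorem}

Since $\epsilon^2=0$, the disk invariants enter this structure only as an infinitesimal deformation. Moreover, the equations found in \cite{YZ} differ from \eqref{eqn:open1} and \eqref{eqn:open2}; see \cite[Remark 4.5]{YZ}. That paper also proposes a flat $F$-manifold which has no unit and in which $\pa_o$ is nilpotent \cite[Theorem 5.11]{YZ}. This second construction uses an identity that fails for the resolved conifold (Example \ref{ex:conifold}). A recursion for the disk invariants is left there for future work.

In this paper we remove the nilpotency, establish \eqref{eqn:open1} and \eqref{eqn:open2} exactly, and prove the recursion. Our proofs do not use the results of \cite{YZ}.

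\subsection{Statement of the main results}
Let $S:=\bC(\su_1,\su_2)$. Let $t^1,\dots,t^m$ be the coordinates on the equivariant cohomology of $X$ given by restriction to the $m$ fixed points. We call a point $(\su_1,\su_2)\in\bC^2$ \emph{admissible} if no tangent weight at a fixed point vanishes there. This is exactly the condition for the cubic part of $F_0$ to be defined.

\subsubsection{A Frobenius manifold}
Let $L$ be a union of Aganagic-Vafa branes on distinct legs. An outer brane bounds one basic holomorphic disk and an inner brane bounds two. Let $B_1,\dots,B_r$ be all these disks, and let $w_\alpha$ be the tangent weight at the center of $B_\alpha$. We attach a coordinate $s^\alpha$ to each disk and extend the Poincar\'e pairing by $\eta\sum_\alpha(ds^\alpha)^2$, where $\eta$ is an invertible parameter. In Definition \ref{def:potential} we define
$$
\cF=F_0-\eta\sum_{\alpha=1}^r\frac{w_\alpha}{6}(s^\alpha)^3+(\text{a sum over trees}).
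$$
The trees are weighted by genus-zero open invariants of $(X,L)$ with any number of boundary components, and $\epsilon$ counts their edges.

\begin{theorem}[See Theorem \ref{thm:Frob}]\label{thm:A}
The potential $\cF$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It defines a semi-simple formal Frobenius manifold of dimension $m+r$, with no relation imposed on $\epsilon$.
\item For all admissible $(\su_1,\su_2)$, all $\epsilon\in\bC$ and all $\eta\in\bC^*$, it converges near the large radius limit and defines a semi-simple complex Frobenius manifold there.
\item For one outer brane, $\eta=1$ and $(1,f)$ admissible, its restriction to $\su_2=f\su_1$ is congruent to \eqref{eqn:YZ} modulo $\epsilon^2$.
\end{enumerate}
\end{theorem}

The terms of higher order in $\epsilon$ cannot be omitted (Example \ref{ex:conifold}). Among series of the same shape, the WDVV equation forces them up to one constant for each disk and each winding number (Proposition \ref{prop:unique}). An inner brane does require two open coordinates (Example \ref{ex:inner}).

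\subsubsection{A flat $F$-manifold}
Now let $L$ be a single brane. The disk invariants with framing $f$ are rational numbers. We place them in a $T'$-equivariant series $F^f_{0,1}(t^1,\dots,t^m,t^o)$, which is defined for every $f$ and restricts to $F_{0,1}^{X,(L,f)}$ on $\su_2=f\su_1$ when $(1,f)$ is admissible (Section \ref{sect:framing}). Let $C$ be the part of $\frac12(\pa_oF_{0,1}^f)^2$ of winding number zero. It vanishes when $L$ is outer.

\begin{theorem}[See Theorem \ref{thm:F}]\label{thm:B}
Let $L$ be inner or outer, let $f$ be any framing, and put $\sv:=\su_2-f\su_1$. Then $F_0$ and
\begin{equation}\label{eqn:Fo}
F^o:=-\frac{\su_1}{2}(t^o)^2+\sv F_{0,1}^f-\frac{\sv^2}{\su_1}\,C
\end{equation}
satisfy \eqref{eqn:open1} and \eqref{eqn:open2}. They define a semi-simple flat $F$-manifold with flat unit $\sum_i\pa_i-\su_1^{-1}\pa_o$. For all admissible $(\su_1,\su_2)$, they converge near the large radius limit.
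\end{theorem}

It is essential here not to restrict to $\sv=0$. To first order along $\sv=0$, the quadratic terms of \eqref{eqn:open1} and \eqref{eqn:open2} disappear, and one is left with the linear identities (IIa) and (IIIa) of \cite[Proposition 4.4]{YZ}.

\subsubsection{Recursion from finitely many values}
The equations depend on $\su_1,\su_2$, while the invariants do not. This makes the system rigid.

\begin{theorem}[See Theorem \ref{thm:rec}]\label{thm:C}
If $m\ge2$, then \eqref{eqn:open2} determines all disk invariants of $(X,L,f)$ from $F_0$ and the invariants of the one or two basic disks. If $m\ge3$, then \eqref{eqn:WDVV} in turn determines $F_0$ from the degree-one invariants of the compact torus-invariant lines.
\end{theorem}

Formal versions of Theorems \ref{thm:A} and \ref{thm:B} also hold for toric Calabi-Yau 3-orbifolds (Theorem \ref{thm:orbifold}).

\subsubsection{Methods}
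We obtain $\cF$ by gluing the descendant theory of $X$ to $r$ copies of the theory of a point. The construction imitates localization on a graph with extra edges, as in \cite{GP99,LS18}. It is close in spirit to Givental's loop group action \cite{Giv04} and to Ribaucour transformations of Egorov metrics \cite{LM98}.

Theorem \ref{thm:B} rests on the fact that a change of framing is a Hamilton-Jacobi flow. This goes back to \cite{AKV02,LLLZ09,FL13}, and we derive the form we need from \cite{LLLZ09}. The flow turns a linear equation into \eqref{eqn:open2}. A related mechanism is the inversion of periods in \cite{Dub99,AL26}. The passage from \eqref{eqn:open2} to \eqref{eqn:open1} is an observation of Alcolado \cite{Alc17}. For other WDVV recursions for local 3-folds, see \cite{BW23}.

\subsection{Future works}
For orbifolds we prove neither convergence nor an analogue of Theorem \ref{thm:C}, and we use the flow as the definition of the framed series. We also treat only genus zero. It would be interesting to compare the higher-genus theories attached to $\cF$ with the higher-genus open invariants studied in \cite{FLYZ26}.

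\subsection{Outline of the paper}
Section \ref{sect:geometry} fixes the geometry and Section \ref{sect:GW} the generating functions. Section \ref{sect:closed} contains the gluing construction. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sect:open}, and Theorem \ref{thm:C} in Section \ref{sect:rec}. The framing equation and the convergence estimates are proved in Appendix \ref{appdx}.

\section{Geometric setup}\label{sect:geometry}
In this section, we record the combinatorial data of $X$ and $L$. Details can be found in \cite{LLLZ09,FL13}.

\subsection{Flags and tangent weights}
Let $X$ be a smooth quasi-projective toric Calabi-Yau 3-fold in whose fan every cone lies in a 3-cone. Its fixed points $p_1,\dots,p_m$ and compact invariant lines form a graph without loops or multiple edges. We assume that this graph is connected. The 3-folds of \cite{YZ} satisfy these conditions.

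A \emph{flag} $\ff=(p_i,\ell)$ consists of a fixed point and an invariant line through it. Let $w_\ff$ be the $T'$-weight of $T_{p_i}\ell$. The three weights at $p_i$ have sum zero, and any two form a basis of $\bZ\su_1\oplus\bZ\su_2$. Let $\Delta^i$ be their product. Let $w'_\ff$ be the weight at $p_i$ with $w_\ff\wedge w'_\ff=\su_1\wedge\su_2$, and put
$$
\tau_\ff:=w_\ff'/w_\ff,\qquad \tau:=\su_2/\su_1 .
$$
A compact line $\ell$ has two flags $\ff,\fb$. If its normal bundle is $\cO(n-1)\oplus\cO(-n-1)$, then
\begin{equation}\label{eqn:edge}
w_{\fb}=-w_\ff,\qquad \tau_{\fb}-\tau_\ff=\pm n ,
\end{equation}
and we set $\sigma_\ell:=(-1)^n$.

The classes $\phi_i:=[p_i]/\Delta^i$ are orthogonal idempotents in the localized equivariant cohomology, and $(\phi_i,\phi_j)=\delta_{ij}/\Delta^i$. We write $t=\sum_it^i\phi_i$.

\subsection{Open geometry}
An Aganagic-Vafa brane meets one invariant line in a circle. It is \emph{inner} if the line is compact and \emph{outer} otherwise. The circle bounds two disks in the line in the first case and one in the second. These are the \emph{basic disks}.

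Let $L$ be a disjoint union of branes on distinct lines, with basic disks $B_1,\dots,B_r$. The center $p_{i(\alpha)}$ of $B_\alpha$ and the line containing $B_\alpha$ form a flag, which we also denote by $\alpha$.

If $L$ is a single brane on the line $\ell_0$, we call its basic disks $B_+$ and, in the inner case, $B_-$. We then choose the basis $\su_1=w_+$, $\su_2=w'_+$. Thus $w_\pm=\pm\su_1$ and $\tau_+=\tau$.

\subsection{Refined curve classes}\label{sect:classes}
Let $Q^\beta$ denote the Novikov variables of $X$. For each basic disk, introduce a Novikov variable $\sX_\alpha$ and a coordinate $s^\alpha$. For a compact line $\ell$ with flags $\ff=(p_i,\ell)$ and $\fb=(p_j,\ell)$, and for a disk $B_\alpha$, set
$$
q_\ell:=\sigma_\ell\,Q^{[\ell]}\exp\Big(\frac{t^i}{w_\ff}+\frac{t^j}{w_{\fb}}\Big),\qquad
q_\alpha:=\sX_\alpha\exp\Big(s^\alpha+\frac{t^{i(\alpha)}}{w_\alpha}\Big).
$$
Let $\cE$ be the free commutative monoid on the compact lines, and $\cE_L$ the free commutative monoid on the compact lines and the basic disks. A class $c\in\cE_L$ has a total degree $|c|$ and defines a monomial $q^c$. Define $c_i\in S$ by $\pa_iq^c=c_iq^c$.

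For a single brane we also use one open coordinate $t^o$, by setting $s^\pm=\pm t^o$. In the inner case we then impose $\sX_+\sX_-=\sigma_{\ell_0}Q^{[\ell_0]}$, so that $q_+q_-=q_{\ell_0}$. The monomials are now indexed by the free commutative monoid $\cE_o$ on the basic disks and the compact lines other than $\ell_0$; in the inner case $\ell_0=B_++B_-$. The \emph{winding number} $c_o\in\bZ$ of $c\in\cE_o$ is defined by $\pa_oq^c=c_oq^c$.

\begin{lemma}\label{lem:exponents}
Let $c\in\cE_L$ or $c\in\cE_o$. Then $c_i\ne0$ if and only if $p_i$ lies on a line or disk occurring in $c$. The linear form in the exponent of $q^c$ determines $c$.
\end{lemma}

\begin{proof}
We have $c_i=\sum_\ff d_\ff/w_\ff$, where $\ff$ runs over the flags at $p_i$ and $d_\ff\geq0$ is the total multiplicity in $c$ of the generators with flag $\ff$. The three functions $1/w_\ff$ have distinct poles, so they are linearly independent over $\bC$. Hence $c_i$ determines the $d_\ff$. For $\cE_o$, each flag belongs to at most one generator. For $\cE_L$, the multiplicity of $B_\alpha$ is the coefficient of $s^\alpha$, and the other multiplicities follow.
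\end{proof}

By quasi-projectivity, only finitely many classes share a given Novikov monomial. So an identity between series in $q$ holds if and only if it holds for the coefficient of each $q^c$.

The phrase \emph{near the large radius limit} means that all $|q_\ell|$ and $|q_\alpha|$ are sufficiently small. For small numerical values of the Novikov variables, this condition defines a neighborhood of the origin in the coordinates $(t,s)$ or $(t,t^o)$.

\section{Gromov-Witten theory and framing dependence}\label{sect:GW}
In this section, we write the closed and open invariants as sums over trees and state how the disk invariants depend on the framing.

\subsection{Closed and open Gromov-Witten invariants}
For descendant insertions $\theta_1,\dots,\theta_h$, put
$$
\langle\!\langle\theta_1,\dots,\theta_h\rangle\!\rangle:=\sum_{\beta,n}\frac{Q^\beta}{n!}\inner{\theta_1,\dots,\theta_h,t,\dots,t}^{X,T'}_{0,h+n,\beta}.
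$$
For $h=0$, the sum over the stable range is $F_0$. For $h>0$ we include the unstable terms
\begin{equation}\label{eqn:unstable}
\Big\langle\frac{\gamma}{1-k\psi}\Big\rangle_{0,1,0}=\frac{(\gamma,1)}{k^2},\qquad
\Big\langle\frac{\gamma}{1-k\psi},\frac{\gamma'}{1-k'\psi}\Big\rangle_{0,2,0}=\frac{(\gamma,\gamma')}{k+k'} .
\end{equation}
The second is understood to be zero when $(\gamma,\gamma')=0$.

A \emph{label} is a pair $a=(\ff,d)$ of a flag $\ff=(p_i,\ell)$ and an integer $d\ge1$. We write $i(a)=i$ and set
$$
k_a:=\frac{d}{w_\ff},\qquad \gamma_a:=\frac{D_d(\tau_\ff)}{w_\ff^2}[p_i],\qquad D_d(x):=\frac{1}{(d-1)!}\prod_{j=1}^{d-1}(dx+j).
$$
Take labels $a_j=(\alpha_j,d_j)$ belonging to basic disks. Consider the genus-zero $T'$-equivariant open invariants with $h$ boundary components, the $j$-th of which covers $\pa B_{\alpha_j}$ with degree $d_j$. By the localization formula of \cite{FL13,FLT22}, their generating function is
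\begin{equation}\label{eqn:W}
W_{a_1\dots a_h}(t):=\Big\langle\!\!\Big\langle\frac{\gamma_{a_1}}{1-k_{a_1}\psi},\dots,\frac{\gamma_{a_h}}{1-k_{a_h}\psi}\Big\rangle\!\!\Big\rangle .
\end{equation}
We take \eqref{eqn:W} as the definition. It fixes our orientation convention, which we also use in \eqref{eqn:YZ}. Other conventions change \eqref{eqn:YZ} only by the signs of $\sX_+$ and $\epsilon$.

\subsection{Localization}
For labels $b_j=(\ff_j,d_j)$ at one fixed point $p_i$, put
\begin{equation}\label{eqn:vertex}
\omega(b_1,\dots,b_n):=(\Delta^i)^{n-1}(k_{b_1}+\dots+k_{b_n})^{n-3}\prod_{j=1}^n\frac{D_{d_j}(\tau_{\ff_j})}{w_{\ff_j}^2}\quad\in\bQ(\tau).
\end{equation}
The sum $\sum_jk_{b_j}$ is nonzero, as in Lemma \ref{lem:exponents}. Virtual localization \cite{GP99} gives
\begin{equation}\label{eqn:graphsum}
W_{a_1\dots a_h}=\exp\Big(\sum_jk_{a_j}t^{i(a_j)}\Big)\sum_\Gamma\frac1{|\Aut\,\Gamma|}\prod_{\text{edges}}d\,q_\ell^{\,d}\prod_{\text{vertices}}\omega(b_1,\dots,b_n).
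\end{equation}
Here $\Gamma$ is a tree. Its vertices are marked by fixed points, and each edge is marked by a compact line $\ell$ joining the marks of its ends and by a degree $d$. It has $h$ numbered legs with labels $a_1,\dots,a_h$. The $b_j$ are the labels of the legs and half-edges at a vertex. For $h=0$, the sum over trees with at least one edge is $F_0-\sum_i(t^i)^3/(6\Delta^i)$.

We recall where the factors come from; compare \cite{DF05}. The vertex integral with $n'$ insertions of $t$ is $\int_{\overline{\mathcal M}_{0,n+n'}}\prod_{j\le n}(1-k_{b_j}\psi_j)^{-1}=(\sum_j k_{b_j})^{n+n'-3}$, and the sum over $n'$ produces the exponentials. For an edge of degree $d$, write $w=w_\ff$. The tangent and normal bundles of $\ell$ contribute, respectively,
$$
\frac{(-1)^d}{(d!)^2}\Big(\frac dw\Big)^{2d}\qquad\text{and}\qquad (-1)^{d-1}\sigma_\ell^d\Big(\frac wd\Big)^{2d-2}\big((d-1)!\big)^2D_d(\tau_\ff)D_d(\tau_{\fb}).
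$$
The product is $\sigma_\ell^dD_d(\tau_\ff)D_d(\tau_{\fb})/(w_\ff w_{\fb})$. Multiplying by $1/d$ for the deck group and by $k_b/(1-k_b\psi)$ at each end gives \eqref{eqn:graphsum}.

\subsection{Framing dependence}\label{sect:framing}
Let $L$ be a single brane. By \eqref{eqn:graphsum}, its $T'$-equivariant disk potential has the form
$$
F_{0,1}:=\sum_{\alpha,d}W_{(\alpha,d)}\,(\sX_\alpha e^{s^\alpha})^d\Big|_{s^\pm=\pm t^o}=\sum_{c\in\cE_o,\ c_o\ne0}n_c(\tau)\,q^c,\qquad n_c\in\bQ(\tau).
$$

\begin{proposition}\label{prop:framing}
\begin{enumerate}[label=(\alph*)]
\item We have $F_0=\sum_i\frac{(t^i)^3}{6\Delta^i}+\sum_{0\neq c\in\cE}N_cq^c$ with $N_c\in\bQ$.
\item Each $n_c$ is a polynomial. For an indeterminate $f$, put
$$
F_{0,1}^f:=\sum_cn_c(f)\,q^c,
$$
and let $C$ be the part of $\frac12(\pa_oF^f_{0,1})^2$ of winding number zero. Then
\begin{equation}\label{eqn:framing}
\pa_fF_{0,1}^f=\tfrac12(\pa_oF_{0,1}^f)^2-C,\qquad \pa_fC=0 .
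\end{equation}
\end{enumerate}
\end{proposition}

Part (a) is a case of the invariance theorem of \cite{LLLZ09}, and part (b) is a form of the known framing dependence. We derive both in Appendix \ref{appdx:framing}.

Note that $F_{0,1}^f$ specializes $\tau$ to $f$ in the coefficients only, and leaves the monomials $q^c$ unchanged. It is therefore defined for every $f$. If $(1,f)$ is admissible, then $F^f_{0,1}$ and $F_{0,1}$ have the same restriction to $\su_2=f\su_1$, namely $F_{0,1}^{X,(L,f)}$. Formula \eqref{eqn:graphsum} also gives the initial values
\begin{equation}\label{eqn:initial}
N_\ell=1,\qquad n_{B_\pm}=1 .
\end{equation}

\section{Frobenius structures on closed Gromov-Witten theory}\label{sect:closed}
In this section, we isolate three properties of descendant potentials. We then show that they allow one to glue descendant insertions in pairs and obtain new solutions of the WDVV equation.

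\subsection{Descendant potentials}
Let $H$ be a free module of finite rank with coordinates $t^\mu$, a nondegenerate symmetric pairing $g=(-,-)$, and an element $\one$. Let $\cA$ be an index set, with a scalar $k_a$ and a variable $x_a$ for each $a\in\cA$. Subscripts on a formal series $V(t,x)$ denote partial derivatives. Consider the following conditions.
\begin{enumerate}[label=(V\arabic*)]
\item $V$ satisfies \eqref{eqn:WDVV} in the variables $t$.
\item $V_{aIJ}=k_aV_{a\mu}\,g^{\mu\nu}\,V_{\nu IJ}$ for all $a\in\cA$, where $I$ and $J$ each index a $t$- or an $x$-variable.
\item $\pa_\one V=\frac12(t,t)+\sum_ak_ax_aV_a$.
\end{enumerate}
These conditions are preserved by direct sums, and by multiplying $V$ and $g$ by the same invertible scalar.

\begin{lemma}\label{lem:V}
Let $\cA$ be the set of labels of the basic disks. Then
$$
V^X:=F_0+\sum_{h\ge1}\frac1{h!}\sum_{a_1,\dots,a_h}W_{a_1\dots a_h}\,x_{a_1}\cdots x_{a_h}
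$$
satisfies (V1)--(V3). So does the corresponding series for a point, for any scalars $\gamma_a$ and any $k_a$ with $k_a+k_b\ne0$ for all $a,b$.
\end{lemma}

\begin{proof}
First regard the $k_a$ as indeterminates. Then $V^X$ is the sum of the genus-zero descendant potential at $t+\sum_ax_a\gamma_a/(1-k_a\psi)$ and the unstable part
$$
V^{\mathrm{un}}=\sum_ax_a\Big(\frac{(\gamma_a,1)}{k_a^2}+\frac{(\gamma_a,t)}{k_a}\Big)+\frac12\sum_{a,b}x_ax_b\frac{(\gamma_a,\gamma_b)}{k_a+k_b}.
$$
The descendant potential satisfies the WDVV equation, the topological recursion relations and the string equation; see \cite{Giv04}. The third derivatives of $V^{\mathrm{un}}$ vanish, so (V1) holds.

Summing the topological recursion relations over the powers of $k_a\psi$ gives
$$
V^X_{aIJ}=\big((\gamma_a,\phi_\mu)+k_a(V^X-V^{\mathrm{un}})_{a\mu}\big)\,g^{\mu\nu}\,V^X_{\nu IJ}.
$$
This is (V2), because $k_aV^{\mathrm{un}}_{a\mu}=(\gamma_a,\phi_\mu)$.

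Put $\cS:=\pa_\one-\sum_ak_ax_a\pa_a$ and $\gamma:=\sum_ax_a\gamma_a$. The string equation reads $\cS(V^X-V^{\mathrm{un}})=\frac12(t+\gamma,t+\gamma)$. Directly, $\cS V^{\mathrm{un}}=-(\gamma,t)-\frac12(\gamma,\gamma)$. Adding these gives (V3).

By localization, each coefficient of these identities is an identity of rational functions of the $k_a$. The only denominators involving the $k_a$ are the vertex sums in \eqref{eqn:vertex}. These are nonzero at $k_a=d/w_\alpha$, so we may specialize. The same proof applies to a point.
\end{proof}

\subsection{Gluing}
Suppose that $\cA$ has a fixed-point-free involution $a\mapsto\bar a$ with $k_{\bar a}=-k_a$. Introduce formal variables $\kappa_a=\kappa_{\bar a}$ and put
$$
\Phi(t,x):=V(t,x)-\frac12\sum_a\frac{x_ax_{\bar a}}{\kappa_a}.
$$
The critical point equations $x_a=\kappa_aV_{\bar a}(t,x)$ have a unique solution $x(t)$ in power series in $\kappa$ without constant term. The critical value $\cF(t):=\Phi(t,x(t))$ has the usual expansion as a sum over trees. The vertices carry derivatives of $V$ at $x=0$, and an edge joining half-edges $a$ and $\bar a$ carries $\kappa_a$.

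\begin{proposition}\label{prop:glue}
If $V$ satisfies (V1)--(V3), then $\cF$ satisfies \eqref{eqn:WDVV} and $\pa_\one\cF=\frac12(t,t)$.
\end{proposition}

\begin{proof}
A monomial involves only finitely many $\kappa_a$, so we may assume that $\cA$ is finite. Put $\xi_a:=k_aV_{a\mu}g^{\mu\nu}\pa_\nu$. With $\cS$ as above, differentiating (V3) gives $\cS V_{\nu b}=k_bV_{\nu b}$ and $\cS V_{ab}=(k_a+k_b)V_{ab}$. Take $I=b$ in (V2) and contract the index $J$ with $\cS$. This gives
\begin{equation}\label{eqn:Vab}
(k_a+k_b)V_{ab}=(\xi_a,\xi_b).
\end{equation}

From now on we evaluate at $x=x(t)$. For a constant vector field $Y$ on $H$, define
$$
\widehat Y:=Y+\sum_a(Yx_a)\,\pa_a,\qquad \Psi Y:=Y+\sum_a(Yx_a)\,\xi_a .
$$
Differentiating the critical point equations gives $d^2\Phi(\pa_a,\widehat Y)=0$. Hence $Y_1Y_2\cF=d^2\Phi(\widehat Y_1,\widehat Y_2)$. Now differentiate along $Y_3$. The derivatives of $\widehat Y_1$ and $\widehat Y_2$ are combinations of the $\pa_a$, so they do not contribute. Applying (V2) to each argument in turn, we obtain
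\begin{equation}\label{eqn:cubic}
Y_1Y_2Y_3\cF=d^3V(\widehat Y_1,\widehat Y_2,\widehat Y_3)=d^3V(\Psi Y_1,\Psi Y_2,\Psi Y_3).
\end{equation}

Next we show that $\Psi$ is an isometry. Let $y_a:=V_a(t,x(t))$, so that $x_a=\kappa_ay_{\bar a}$. For a constant vector field $Z$ we have $k_aZy_a=(\xi_a,Z)+k_a\sum_bV_{ab}\,Zx_b$. By \eqref{eqn:Vab},
\begin{align*}
(\Psi Y,\Psi Z)-(Y,Z)&=\sum_ak_a\big(Yx_a\cdot Zy_a+Zx_a\cdot Yy_a\big)\\
&=\sum_ak_a\kappa_a\big(Yy_{\bar a}\cdot Zy_a+Zy_{\bar a}\cdot Yy_a\big).
\end{align*}
The terms for $a$ and $\bar a$ cancel. So by \eqref{eqn:cubic}, the cubic form $d^3\cF$ is the pullback under an isometry of the restriction of $d^3V$ to the $t$-directions. Therefore (V1) implies \eqref{eqn:WDVV} for $\cF$.

Finally, $\pa_\one\cF=\pa_\one V=\frac12(t,t)+\sum_ak_a\kappa_ay_{\bar a}y_a$, and the last sum vanishes for the same reason.
\end{proof}

\section{Frobenius structures on open Gromov-Witten theory}\label{sect:open}
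In this section, we prove Theorems \ref{thm:A} and \ref{thm:B}. A formal Frobenius or flat $F$-manifold is called \emph{semi-simple} if its algebra of vector fields has a basis of orthogonal idempotents. Idempotents lift over complete rings, so this can be checked after setting all Novikov variables and coordinates to zero.

\subsection{A Frobenius structure}

\subsubsection{Potential and pairing}
A \emph{bicolored tree} is a tree with at least one edge in which every edge joins a black vertex to a white vertex. Each edge carries a label $(\alpha,d)$, and all edges at a given white vertex have the same $\alpha$.

\begin{definition}\label{def:potential}
Define
\begin{equation}\label{eqn:potential}
\cF:=F_0-\eta\sum_\alpha\frac{w_\alpha}{6}(s^\alpha)^3+\sum_{T}\frac{\mathrm{wt}(T)}{|\Aut\,T|},
\end{equation}
where $T$ runs over bicolored trees and $\mathrm{wt}(T)$ is the product of the following factors:
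\begin{itemize}
\item $\epsilon\,d\,(\sX_\alpha e^{s^\alpha})^d$ for an edge with label $(\alpha,d)$;
\item $W_{a_1\dots a_h}(t)$ for a black vertex whose edges have labels $a_1,\dots,a_h$;
\item $(-\eta w_\alpha)^{1-n}(d_1+\dots+d_n)^{n-3}$ for a white vertex whose edges have labels $(\alpha,d_1),\dots,(\alpha,d_n)$.
\end{itemize}
We use the pairing $\sum_i(dt^i)^2/\Delta^i+\eta\sum_\alpha(ds^\alpha)^2$.
\end{definition}

By \eqref{eqn:graphsum}, $\cF$ is a cubic polynomial plus a series in the $q^c$, $c\in\cE_L$, with coefficients in $S[\epsilon,\eta^{-1}]$. For one outer brane, write $\sX=\sX_+e^{t^o}$ and abbreviate the label $(+,d)$ to $d$. Then
\begin{equation}\label{eqn:second}
\begin{aligned}
\cF={}&F_0-\frac{\eta\su_1}{6}(t^o)^3+\epsilon\sum_d\frac{W_d}{d}\sX^d\\
&+\frac{\epsilon^2}{2}\sum_{d_1,d_2}\Big(\frac{W_{d_1d_2}}{d_1d_2}-\frac{d_1d_2\,W_{d_1}W_{d_2}}{\eta\su_1(d_1+d_2)}\Big)\sX^{d_1+d_2}+O(\epsilon^3).
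\end{aligned}
\end{equation}
So the first correction to \eqref{eqn:YZ} involves the annulus invariants.

\begin{proposition}\label{prop:conv}
Let $(\su_1,\su_2)$ be admissible, $\epsilon,f\in\bC$ and $\eta\in\bC^*$. The coefficients of $F_0$, $\cF$ and $F_{0,1}^f$ are regular at these values, and the three series converge near the large radius limit.
\end{proposition}

The proof is given in Appendix \ref{appdx:conv}.

\subsubsection{The Frobenius manifold}

\begin{theorem}\label{thm:Frob}
The potential $\cF$ defines a semi-simple formal Frobenius manifold over the Novikov ring in $Q,\sX_1,\dots,\sX_r$ with coefficients in $S[\epsilon,\eta^{\pm1}]$. Its unit is
$$
\one=\sum_i\pa_i-\sum_\alpha w_\alpha^{-1}\frac{\pa}{\pa s^\alpha}.
$$
Parts (b) and (c) of Theorem \ref{thm:A} also hold.
\end{theorem}

\begin{proof}
For each label $a=(\alpha,d)$, introduce a new index $\bar a$ with $k_{\bar a}:=-d/w_\alpha$. For each $\alpha$, take the series of Lemma \ref{lem:V} for a point, with coordinate $-w_\alpha s^\alpha$ and with $\gamma_{\bar a}:=d/\eta$. Multiply this series and its pairing by $\eta/w_\alpha^2$. The pairing becomes $\eta(ds^\alpha)^2$, and the series becomes
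$$
V^\alpha=-\frac{\eta w_\alpha}{6}(s^\alpha)^3+\sum_{n\ge1}\frac{(-\eta w_\alpha)^{1-n}}{n!}\sum_{d_1,\dots,d_n}\Big(\sum_jd_j\Big)^{n-3}\prod_jd_j\,e^{d_js^\alpha}x_{\overline{(\alpha,d_j)}} .
$$
The direct sum $V=V^X+\sum_\alpha V^\alpha$ satisfies (V1)--(V3). With $\kappa_{(\alpha,d)}=\epsilon\sX_\alpha^d$, the tree expansion of the critical value is \eqref{eqn:potential}. Proposition \ref{prop:glue} now gives the WDVV equation and the unit.

At $q=0$, the vector fields $\pa_i$ and $-w_\alpha^{-1}\pa/\pa s^\alpha$ form a basis of orthogonal idempotents. This proves formal semi-simplicity. By Proposition \ref{prop:conv}, the structure constants are holomorphic in $q$ near $q=0$. Semi-simplicity is an open condition, so Theorem \ref{thm:A}(b) follows. Part (c) is read off from \eqref{eqn:second}.
\end{proof}

\subsection{A flat $F$-manifold structure}
Let $L$ be a single brane, and let $A_{ij}^k$ be the structure constants defined by $F_0$.

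\subsubsection{Open WDVV equations}

\begin{lemma}\label{lem:linear}
We have $A_{ij}^k\,\pa_k\pa_oF_{0,1}=\su_1\pa_i\pa_jF_{0,1}$.
\end{lemma}

\begin{proof}
Take the coefficient of $\epsilon$ in the WDVV equation for $\cF$ in the directions $(t^i,t^j,s^\alpha,s^\alpha)$. For $W^\alpha:=\sum_dW_{(\alpha,d)}(\sX_\alpha e^{s^\alpha})^d$, it reads
$$
A_{ij}^k\,\pa_k\frac{\pa W^\alpha}{\pa s^\alpha}-w_\alpha\,\pa_i\pa_jW^\alpha=0 .
$$
Since $s^\pm=\pm t^o$ and $w_\pm=\pm\su_1$, each $W^\alpha$ satisfies the stated equation.
\end{proof}

For an outer brane, this lemma restricts to identity (IIIa) of \cite{YZ}. We now transport it along the framing flow. Regard $f$ as an indeterminate, so that $\sv=\su_1(\tau-f)$, and put
$$
U:=F_{0,1}^f+(f-\tau)C .
$$
Then $F^o=-\frac{\su_1}{2}(t^o)^2+\sv U$. Subscripts on $U$ denote derivatives. Proposition \ref{prop:framing} gives
\begin{equation}\label{eqn:HJ}
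\pa_fU=\tfrac12U_o^2,\qquad U|_{f=\tau}=F_{0,1}.
\end{equation}

\begin{proposition}\label{prop:E}
For all $i,j\in\{1,\dots,m\}$,
\begin{equation}\label{eqn:E}
E_{ij}:=A_{ij}^kU_{ko}-\su_1U_{ij}+\sv\,(U_{ij}U_{oo}-U_{io}U_{jo})=0 .
\end{equation}
Equivalently, $F^o$ satisfies \eqref{eqn:open2}.
\end{proposition}

\begin{proof}
The two sides of \eqref{eqn:open2} differ by $\sv E_{ij}$, which gives the equivalence.

Consider the derivation $\cD:=\pa_f-U_o\pa_o$. We have $\cD A_{ij}^k=0$ and $\cD\sv=-\su_1$. Differentiating \eqref{eqn:HJ} twice gives $\cD U_{\mu\nu}=U_{\mu o}U_{\nu o}$ for $\mu,\nu\in\{1,\dots,m,o\}$. Therefore
\begin{align*}
\cD E_{ij}={}&A_{ij}^kU_{ko}U_{oo}-\su_1U_{io}U_{jo}-\su_1(U_{ij}U_{oo}-U_{io}U_{jo})\\
&+\sv\,(U_{ij}U_{oo}^2-U_{io}U_{jo}U_{oo})\\
={}&U_{oo}E_{ij}.
\end{align*}
That is, $\pa_fE_{ij}=\pa_o(U_oE_{ij})$. Suppose $E_{ij}\ne0$. The series $U$ has no constant term in $q$, so the lowest-degree part of $E_{ij}$ is independent of $f$. But $E_{ij}$ vanishes at $f=\tau$ by Lemma \ref{lem:linear}. This is a contradiction.
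\end{proof}

\subsubsection{The flat $F$-manifold}
Set $A^k_{\mu o}=A^k_{o\mu}=0$ and define
$$
\pa_\mu\star\pa_\nu:=\sum_{k=1}^mA_{\mu\nu}^k\pa_k+(\pa_\mu\pa_\nu F^o)\,\pa_o,\qquad\mu,\nu\in\{1,\dots,m,o\}.
$$
This is the product given by the vector potential $(\Delta^1\pa_1F_0,\dots,\Delta^m\pa_mF_0,F^o)$. It defines a flat $F$-manifold exactly when it is associative and has a constant unit.

\begin{theorem}\label{thm:F}
For every $f$, the product $\star$ is associative and semi-simple, with unit $\one=\sum_i\pa_i-\su_1^{-1}\pa_o$. Equations \eqref{eqn:open1} and \eqref{eqn:open2} hold. For admissible $(\su_1,\su_2)$, the product defines a semi-simple flat complex $F$-manifold near the large radius limit.
\end{theorem}

\begin{proof}
The projection $\pi$ along $\pa_o$ onto the quantum cohomology of $X$ is multiplicative by definition. Put $\chi(Y):=Y(\pa_oF^o)$. The identity $\chi(\pa_\mu\star\pa_\nu)=\chi(\pa_\mu)\chi(\pa_\nu)$ is trivial if $\mu$ or $\nu$ equals $o$. Otherwise it is \eqref{eqn:open2}.

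The series $\chi(\pa_o)=-\su_1+O(q)$ is invertible. So $(\pi,\chi)$ is a multiplicative bijection onto the product of the quantum cohomology with the ring of functions. The quantum cohomology is semi-simple, since it is so at $q=0$. Hence $\star$ is associative and semi-simple. Equation \eqref{eqn:open1} is the $\pa_o$-component of $(\pa_i\star\pa_j)\star\pa_k=(\pa_k\star\pa_j)\star\pa_i$.

The field $\one$ annihilates every $q^c$, so $\chi(\one)=1$. Also $\pi(\one)$ is the unit of the quantum cohomology. Thus $\one$ is the unit of $\star$. By Proposition \ref{prop:conv}, the same argument applies analytically for small $q$.
\end{proof}

\begin{remark}
For an outer brane, the $F$-manifold is a degeneration of the Frobenius manifolds. Put $\epsilon=\eta\sv$ in \eqref{eqn:potential}. The power of $\eta$ in $\mathrm{wt}(T)$ is then the number of white vertices. The trees with one white vertex contribute
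$$
\eta\sv\sum_{n\ge1}\frac{(f-\tau)^{n-1}}{n!}\,\pa_o^{\,n-2}\big((\pa_oF_{0,1})^n\big)
$$
to $\pa_o\cF$. By Lagrange inversion, the sum is the solution of \eqref{eqn:HJ}. Hence $\cF=F_0+\eta\int F^o\,dt^o+O(\eta^2)$ for every framing, generic or not.
\end{remark}

\subsection{Two obstructions}
In the following examples, $G:=\sum_cn_c(\tau)q^c/c_o$ is the antiderivative of $F_{0,1}$, and subscripts on $G$ denote derivatives.

\begin{example}\label{ex:conifold}
Let $X$ be the resolved conifold. Take an outer brane whose disk is centered at $p_1$, such that the compact line $\ell$ has weight $\su_2$ at $p_1$. By \eqref{eqn:graphsum}, $n_{B_+}=1$ and $n_{B_++\ell}=-1$. The exponents $(c_1,c_2)$ of these two classes are $(\su_1^{-1},0)$ and $(\su_1^{-1}+\su_2^{-1},-\su_2^{-1})$. Also $\Delta^1=-\su_1\su_2(\su_1+\su_2)$. Hence the coefficient of $q_+^2q_\ell$ in
\begin{equation}\label{eqn:IIb}
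\sum_{\nu=1}^2\Delta^\nu\,(G_{22\nu}G_{\nu1o}-G_{21\nu}G_{\nu2o})
\end{equation}
is $(\su_1+\su_2)^2/(\su_1\su_2)^2$. Including a term $\nu=o$ with weight $1$ changes it to $\big((\su_1+\su_2)^2-\su_1\big)/(\su_1\su_2)^2$. Neither expression vanishes identically on an admissible line $\su_2=f\su_1$.

The second value shows that \eqref{eqn:YZ} violates the WDVV equation at order $\epsilon^2$.

The first value contradicts identity (IIb) of \cite[Proposition 4.4]{YZ}, according to which \eqref{eqn:IIb} vanishes on that line. At $t^o=0$, \eqref{eqn:IIb} is the $\pa_o$-component of an associator for the product in \cite[Theorem 5.11]{YZ}, since the terms linear in $G$ cancel by Lemma \ref{lem:linear}. That product is therefore not associative here. Theorem \ref{thm:YZ} is unaffected, and it follows from Theorem \ref{thm:Frob}.
\end{example}

\begin{example}\label{ex:inner}
Let $L$ be inner, with disks centered at $p_i$ and $p_j$. Consider a potential with only one open coordinate,
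$$
F_0-\frac{\su_1}{6}(t^o)^3+\epsilon G+\epsilon^2G',
$$
where $(\pa_o,\pa_o)=1$ and $G'$ depends on $t^o$ only through $e^{\pm t^o}$. Take the difference of the two sides of \eqref{eqn:WDVV} for the indices $(o,o,i,j)$, and extract the part of order $\epsilon^2$ and winding number zero. The series $G'$ does not contribute, because it always appears with a derivative $\pa_o$. The coefficient of $q_+q_-$ comes only from $-G_{oio}G_{ooj}$ and equals $-\su_1^{-2}$. So no such potential satisfies the WDVV equation modulo $\epsilon^3$.
\end{example}

\subsection{Orbifolds}
Let $\cX$ be a semi-projective toric Calabi-Yau 3-orbifold. Take Aganagic-Vafa branes on distinct legs, each with a character of the generic stabilizer of its leg, as in \cite{FLYZ26}. The $T'$-equivariant open potentials again have the form \eqref{eqn:W} \cite{FLT22}. Now $t$ ranges over the Chen-Ruan cohomology, $\psi$ is the coarse descendant class, $w_\alpha$ is the tangent weight of the coarse disk, and $\gamma_a$ is a class supported at the center of the disk. The precise value of $\gamma_a$ will not matter. We work over an algebraic closure of $S$.

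\begin{theorem}\label{thm:orbifold}
Formula \eqref{eqn:potential} defines a semi-simple formal Frobenius manifold of dimension $\dim H^*_{\mathrm{CR}}(\cX)+r$.

For a single brane, put $\su_1=w_+$ and let $U$ be the unique series in $\sX_\pm$, with coefficients polynomial in a parameter $\sv$, such that $\pa_\sv U=-U_o^2/(2\su_1)$ and $U|_{\sv=0}=F_{0,1}$. Then $F^o=-\frac{\su_1}{2}(t^o)^2+\sv U$ satisfies \eqref{eqn:open1} and \eqref{eqn:open2}, and it defines a semi-simple flat formal $F$-manifold with unit.
\end{theorem}

\begin{proof}
The three universal equations used in Lemma \ref{lem:V} hold for orbifolds \cite{Tse10}. In the localization formula, denominators involving the $k_a$ arise only at unstable vertices. Each is a combination of the $1/w_\ff$ at one fixed point, with nonnegative rational coefficients that are not all zero. The three weights there are pairwise non-proportional, so this combination is nonzero. Hence Lemma \ref{lem:V} holds. The equivariant Chen-Ruan ring is semi-simple \cite[Section 2]{FLYZ26}. So the formal part of the proof of Theorem \ref{thm:Frob} applies.

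Lemma \ref{lem:linear} follows as before. The proof of Proposition \ref{prop:E} applies with $\pa_f$ replaced by $-\su_1\pa_\sv$, using the degree in $\sX_\pm$. Let $\one$ be the unit of the Chen-Ruan ring minus $\su_1^{-1}\pa_o$. Then $\one F_{0,1}=0$ by (V3), and $\one U=0$ follows from the flow equation by induction on the degree. The formal part of the proof of Theorem \ref{thm:F} now applies.
\end{proof}

\section{Recursion for open and closed invariants}\label{sect:rec}
In this section, $X$ is again smooth, and $a,b,c$ denote nonzero classes. We write $\inner{a,b}:=\sum_i\Delta^ia_ib_i$.

\subsection{Recursive relations}
Suppose that $\sum_i\frac{(t^i)^3}{6\Delta^i}+\sum_cN_cq^c$ satisfies \eqref{eqn:WDVV}. For distinct $i,j,k$, the coefficient of $q^c$ in the equation with indices $(i,i,j,k)$ is
\begin{equation}\label{eqn:recClosed}
c_ic_jc_k\,N_c=\sum_{a+b=c}\inner{a,b}\,a_ib_k\,(a_jb_i-a_ib_j)\,N_aN_b .
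\end{equation}
For $U=\sum_cn_cq^c$, the coefficient of $q^c$ in \eqref{eqn:E} is
\begin{equation}\label{eqn:recOpen}
c_i(\su_1c_j-\delta_{ij}c_o)\,n_c=\sum_{\substack{a+b=c\\ a\in\cE}}\inner{a,b}\,a_ia_jb_o\,N_an_b+\sv\sum_{a+b=c}a_ib_o\,(a_jb_o-a_ob_j)\,n_an_b .
\end{equation}

\subsection{Reconstruction}

\begin{theorem}\label{thm:rec}
\begin{enumerate}[label=(\alph*)]
\item Let $m\ge3$. Then $F_0$ is the only solution of \eqref{eqn:WDVV} of the form $\sum_i\frac{(t^i)^3}{6\Delta^i}+\sum_{0\ne c\in\cE}N_cq^c$ with all $N_c\in\bC$ and all $N_\ell=1$.
\item Let $m\ge2$, let $L$ be a single brane, and let $f\in\bZ$. Consider series $\sum_{c_o\ne0}n_cq^c$ with all $n_c\in\bC$ and $n_{B_\pm}=1$. Form $C$ and $F^o$ from such a series as in \eqref{eqn:Fo}. Then $F_{0,1}^f$ is the only one for which $F_0$ and $F^o$ satisfy \eqref{eqn:open2}.
\end{enumerate}
\end{theorem}

\begin{proof}
The Gromov-Witten potentials have these properties by Proposition \ref{prop:framing}, \eqref{eqn:initial} and Theorem \ref{thm:F}. Suppose there is a second solution, and let $\delta_c$ be the difference of the coefficients of $q^c$.

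(a) If $c$ is not a multiple of a single line, then at least three of the $c_i$ are nonzero, by Lemma \ref{lem:exponents}. So \eqref{eqn:recClosed} determines $N_c$ from the proper summands of $c$. Hence there is a least $d$ such that $\delta_{d\ell}\ne0$ for some line $\ell$, and $d\ge2$. By the same induction, $\delta_c=0$ whenever all multiplicities in $c$ are less than $d$.

Since $m\geq3$ and the graph is connected, $\ell$ meets another compact line $\ell'$. Say $\ell$ joins $p_j$ to $p_k$ and $\ell'$ joins $p_j$ to $p_i$. Let $w,w'$ be their weights at $p_j$. Subtract the two instances of \eqref{eqn:recClosed} for $c=d\ell+\ell'$. On the right, only $(a,b)=(\ell',d\ell)$ contributes, and $\inner{a,b}=-d(w+w')$. After cancelling $d/(ww')^2$ we get
$$
(w+dw')\,\delta_c=-d^2(w+w')\,\delta_{d\ell}.
$$
Both differences are complex numbers, and the two linear forms are independent because $d\ge2$. So $\delta_{d\ell}=0$, a contradiction.

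(b) We compare the two series $U$. Their coefficients lie in $\bC$ when $c_o\ne0$, and in $S$ when $c_o=0$. If $c$ is not a multiple of a basic disk, then $c_ic_j\ne0$ for some $i\ne j$. So \eqref{eqn:recOpen} determines $n_c$ from the proper summands of $c$. Hence there is a least $d\ge2$ such that $\delta_{dB}\ne0$ for some basic disk $B$. Moreover, $\delta_c=0$ whenever each basic disk has multiplicity less than $d$ in $c$.

Suppose $L$ is outer. Since $m\geq 2$, there is a compact line $\ell$ through the center of $B$. Let $w$ be its weight there and let $p_j$ be its other end. Use \eqref{eqn:recOpen} with $c=dB+\ell$ and $i=j$. Since $n_\ell=0$, only the term $(a,b)=(\ell,dB)$ of the first sum contributes to the difference. After cancelling $w^{-2}$ we get
$$
(\su_1+dw)\,\delta_c=-d^2(\su_1+w)\,\delta_{dB}.
$$

Suppose $L$ is inner. Let $B'$ be the other basic disk, with center $p_j$. Use \eqref{eqn:recOpen} with $c=dB+B'$ and $i=j$. Only the term $(a,b)=(B',dB)$ of the second sum contributes to the difference. After cancelling $d\su_1^{-2}$ we get
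$$
\su_1\,\delta_c=d\,\sv\,\delta_{dB}.
$$

In both cases $c_o\ne0$, so $\delta_c\in\bC$, and the two linear forms are independent. Thus $\delta_{dB}=0$, a contradiction.
\end{proof}

The bounds on $m$ are sharp. For $m=2$, every series of the form in (a) satisfies \eqref{eqn:WDVV}, because a two-dimensional commutative algebra with unit is associative. For $m=1$, that is $X=\bC^3$, every series in $q_+$ satisfies \eqref{eqn:E}.

\subsection{Uniqueness of the Frobenius potential}

\begin{proposition}\label{prop:unique}
Let $R$ be a commutative $S[\eta^{\pm1}]$-algebra. Suppose that
$$
F_0-\eta\sum_\alpha\frac{w_\alpha}{6}(s^\alpha)^3+\sum_{c\in\cE_L\setminus\cE}N_cq^c,\qquad N_c\in R,
$$
satisfies the WDVV equation for the pairing of Definition \ref{def:potential}. Then there are unique $\epsilon_{\alpha,d}\in R$ such that this series is given by \eqref{eqn:potential}, with the factor $\epsilon$ of each edge $(\alpha,d)$ replaced by $\epsilon_{\alpha,d}$.
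\end{proposition}

\begin{proof}
By the proof of Theorem \ref{thm:Frob}, the modified tree sum satisfies the WDVV equation for any $\epsilon_{\alpha,d}$. Its coefficient of $q_\alpha^d$ is $\epsilon_{\alpha,d}D_d(\tau_\alpha)/d^3$ plus a polynomial in the $\epsilon_{\alpha,d'}$ with $d'<d$. So exactly one choice of the $\epsilon_{\alpha,d}$ matches all the $N_{dB_\alpha}$.

Put $t^{m+\alpha}:=-w_\alpha s^\alpha$ and $\Delta^{m+\alpha}:=w_\alpha^2/\eta$. Then \eqref{eqn:recClosed} holds for both series, with $m+r$ indices. A class involving two distinct generators has at least three nonzero exponents. So the remaining coefficients agree by induction on $|c|$.
\end{proof}

\appendix
\section{Deferred proofs}\label{appdx}

\subsection{Proof of Proposition \ref{prop:framing}}\label{appdx:framing}
For a fixed point $p_i$, put
$$
\Omega^i(x):=\sum_{n\ge1}\frac1{n!}\sum_{b_1,\dots,b_n}\omega(b_1,\dots,b_n)\,x_{b_1}\cdots x_{b_n},
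$$
where the $b_j$ are labels at $p_i$.

We use the formula for three-partition Hodge integrals \cite[(1.3), Sections 2.3 and 8]{LLLZ09}. Let $\vec\mu$ be a triple of partitions indexed by the flags at $p_i$, and view its $n$ parts as labels $b_1,\dots,b_n$. The integrals $G_{g,\vec\mu}$ defined there satisfy
$$
G_{0,\vec\mu}=\frac{(-\sqrt{-1})^n}{|\Aut\,\vec\mu|}\,\omega(b_1,\dots,b_n)
$$
by definition. The formula states that
$$
\exp\Big(\sum_{g,\vec\mu}\lambda^{2g-2+n}G_{g,\vec\mu}\,\mathbf p_{\vec\mu}\Big)=\sum_{\vec\nu}\widetilde{\cW}_{\vec\nu}(\lambda)\prod_{\ff}e^{\sqrt{-1}\lambda\,\kappa(\nu^\ff)\tau_\ff/2}\,s_{\nu^\ff}(\mathbf p^\ff).
$$
Here $\widetilde{\cW}_{\vec\nu}$ is independent of the weights, $s_\nu$ is the Schur function in the power sums $\mathbf p_j$, and $\kappa(\nu)/2$ is its eigenvalue under the cut-and-join operator
$$
\frac12\sum_{j,k\ge1}\Big(jk\,\mathbf p_{j+k}\frac{\pa^2}{\pa \mathbf p_j\pa \mathbf p_k}+(j+k)\,\mathbf p_j\mathbf p_k\frac{\pa}{\pa \mathbf p_{j+k}}\Big).
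$$
Substitute $x=-\sqrt{-1}\lambda\mathbf p$, so that the exponent on the left becomes $\lambda^{-2}\Omega^i(x)+O(1)$. Differentiate in $\tau$, divide by the exponential, and take the coefficient of $\lambda^{-2}$. This gives
\begin{equation}\label{eqn:cutjoin}
\pa_\tau\Omega^i=\sum_{\ff\text{ at }p_i}\frac{d\tau_\ff}{d\tau}\,K(x_\ff,y_\ff),\qquad y_{\ff,d}:=d\,\frac{\pa\Omega^i}{\pa x_{\ff,d}},
\end{equation}
where
$$
K(x,y):=\frac12\sum_{j,k\ge1}\big(x_{j+k}\,y_jy_k-x_jx_k\,y_{j+k}\big).
$$

Now treat the $q_\ell$ as independent variables, held fixed by $\pa_\tau$. Introduce variables $P_{\ff,d}$ for the flags of the basic disks and $z_{\ff,d}$ for the flags of the compact lines. Set both to zero on all other flags. Let $\cW(P)$ be the critical value in $z$ of
$$
\sum_i\Omega^i(P+z)-\sum_{\ell,d}\frac{z_{\ff,d}\,z_{\fb,d}}{d\,q_\ell^d}.
$$
By the tree expansion, the derivatives of $\cW$ at $P=0$ are the sums over $\Gamma$ in \eqref{eqn:graphsum}. At the critical point,
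$$
z_{\ff,d}=q_\ell^d\,y_{\fb,d},\qquad y_{\alpha,d}=d\,\frac{\pa\cW}{\pa P_{\alpha,d}},\qquad \pa_\tau\cW=\sum_i(\pa_\tau\Omega^i)(P+z).
$$
The first relation gives $K(z_\ff,y_\ff)+K(z_{\fb},y_{\fb})=0$ for each compact line. By \eqref{eqn:edge}, $d\tau_\ff/d\tau=d\tau_{\fb}/d\tau$, and in particular $d\tau_\pm/d\tau=1$. Also $K(0,y)=0$. So \eqref{eqn:cutjoin} yields
\begin{equation}\label{eqn:dW}
\pa_\tau\cW=\sum_{\alpha}\big(K(P_\alpha+z_\alpha,y_\alpha)-K(z_\alpha,y_\alpha)\big).
\end{equation}
The right side vanishes at $P=0$. Since $\cW(0)=\sum_cN_cq^c$ with $N_c\in\bQ(\tau)$, this proves (a).

The coefficient of $P_{\pm,d}$ in \eqref{eqn:dW} gives, at $P=0$,
$$
\frac1d\,\pa_\tau y_{\pm,d}=\frac12\sum_{j+k=d}y_{\pm,j}\,y_{\pm,k}-\sum_{k\ge1}q_{\ell_0}^k\,y_{\mp,k}\,y_{\pm,d+k},
$$
where all terms containing $y_-$ are omitted for an outer brane. We have
$$
F_{0,1}=\sum_d\frac1d\big(y_{+,d}\,q_+^d+y_{-,d}\,q_-^d\big),\qquad
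\pa_oF_{0,1}=\sum_d\big(y_{+,d}\,q_+^d-y_{-,d}\,q_-^d\big),
$$
and $q_{\ell_0}=q_+q_-$ in the inner case. So $\pa_\tau F_{0,1}$ and $\frac12(\pa_oF_{0,1})^2$ agree in every nonzero winding number. Equivalently,
$$
\frac{dn_c}{d\tau}=\frac12\sum_{a+b=c}a_ob_o\,n_an_b\qquad(c_o\ne0).
$$
By induction on $|c|$, each $n_c$ is a polynomial, and the first equation of \eqref{eqn:framing} holds.

Finally, $\pa_fC$ is the part of winding number zero of $(\pa_oF^f_{0,1})^2\,\pa_o^2F_{0,1}^f=\frac13\pa_o\big((\pa_oF_{0,1}^f)^3\big)$. This part vanishes. \qed

\subsection{Proof of Proposition \ref{prop:conv}}\label{appdx:conv}
Fix $\epsilon$, $\eta$ and a compact set of admissible weights. Below, $M\ge1$ denotes a constant depending only on these data and on $(X,L)$. It may grow from line to line.

We claim that each $\omega$ is regular on this set and that
\begin{equation}\label{eqn:bound}
|\omega(b_1,\dots,b_n)|\le(n-1)!\,M^{d},\qquad d:=d_1+\dots+d_n .
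\end{equation}
Each linear factor of $D_{d_j}(\tau_{\ff_j})$ has absolute value at most $d_j(|\tau_{\ff_j}|+1)$. Hence $|D_{d_j}(\tau_{\ff_j})|\le M^{d_j}$, and this remains true if one linear factor is omitted.

For $n\ge3$, the claim follows from $n\le d$ and $d^{n-3}\le(n-1)!\,e^d$. For $n=1$, or for $n=2$ with equal flags, the sum $\sum_jk_{b_j}=d/w_\ff$ is bounded away from zero, and the claim follows.

Now let $n=2$ with distinct flags. Order them so that their weights $w_1,w_2$ satisfy $w_2=w_1'$, and put $k:=d_1/w_1+d_2/w_2$. There are three cases.
\begin{itemize}
\item If $d_1>d_2$, then $w_2k=d_1\tau_{\ff_1}+d_2$ is a linear factor of $D_{d_1}(\tau_{\ff_1})$.
\item If $d_1<d_2$, then $-w_1k=d_2\tau_{\ff_2}+(d_2-d_1)$ is a linear factor of $D_{d_2}(\tau_{\ff_2})$.
\item If $d_1=d_2$, then $k=d_1(w_1+w_2)/(w_1w_2)$ is bounded away from zero.
\end{itemize}
So the denominator $k$ either cancels or is harmless. This proves \eqref{eqn:bound}.

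Substitute \eqref{eqn:graphsum} into \eqref{eqn:potential}. This writes the non-cubic part of $\cF$ as a sum, weighted by $1/|\Aut|$, over trees whose edges are marked by a generator of $\cE_L$ and a degree. The white vertices also satisfy the bound \eqref{eqn:bound}. Apart from its monomial in $q$, an edge of degree $d$ contributes at most $M^d$. So a tree of total degree $N$ contributes at most
$$
M^N\,\frac{\prod_v(\mathrm{val}(v)-1)!}{|\Aut|}
$$
to the coefficient of its monomial.

The numerator counts the cyclic orderings at all vertices. Hence the sum of these fractions is at most the number of rooted plane marked trees of total degree $N$. There are at most $4^E$ rooted plane trees with $E\le N$ edges. There are at most $2^N$ ways to distribute the degrees and at most $M^N$ ways to choose the marks. So the coefficients of degree $N$ in $\cF$ have absolute values summing to at most $M^N$. This proves the convergence of $\cF$, and of $F_0$ as the case $\epsilon=0$.

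The same estimate, restricted to bicolored trees with one edge, gives $|n_c(\tau)|\le M^{|c|}$ uniformly on compact sets of admissible weights. Only finitely many points $(1,\tau)$ are not admissible. So this bound holds on a large circle around $f$. Each $n_c$ is a polynomial, so the maximum principle gives $|n_c(f)|\le M^{|c|}$. Hence $F_{0,1}^f$ converges for every $f$. \qed

\end{document}
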